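\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\dir}{\mathscr D}
\newcommand{\diff}{\mathrm d}
\newcommand{\dA}{\mathrm{dA}}
\newcommand{\e}{\mathrm e}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

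\title[The forbidden region for arbitrary holes]
{The forbidden region for random zeros: arbitrary holes and the second term of the hole probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition the Gaussian Entire Function to have no zeros in a large dilate of a bounded set. For piecewise smooth Jordan domains, Nishry and Wennman proved that the rescaled zero distribution converges, and that the region cleared of zeros is a quadrature domain. We prove this for every bounded Borel set.

For a Jordan domain, the quadrature domain has finitely many nodes as soon as each boundary point is the vertex of an obtuse interior sector, and this can fail in the presence of right-angled corners. We describe all Jordan domains that produce a given quadrature domain with finitely many nodes. For smooth Jordan domains we also find the second term of the hole probability. For a disk of radius $r$, the logarithm of that probability is $-\frac{\e^2}{4}r^4+\e\,r^2\log r+O(r^2)$.
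\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Random zeros and the hole event}
When a stationary point process is forced to leave a large set empty, the displaced points have to go somewhere. In the Ginibre ensemble they settle on the boundary of the set, and the density further out does not change. Random zeros react more strongly: the boundary also absorbs the zeros of a larger region.

We study this effect for the Gaussian Entire Function (GEF)
\[
F_L(z)=\sum_{k\ge0}\xi_k\frac{(Lz)^k}{\sqrt{k!}},
\]
where the $\xi_k$ are independent standard complex Gaussians. Its zeros have intensity $L^2m$, where $m=\pi^{-1}\dA$ is normalized area. For a bounded Borel set $\G$, let $\calH_L(\G)$ be the event that no zero lies in $\G$, and let $\mu_{L,\G}$ be the counting measure of the zeros conditioned on this event.

Ghosh and Nishry \cite{GN} found that for $\G=\D$ the limit of $L^{-2}\mu_{L,\G}$ vanishes on $1<|z|<\sqrt\e$. Nishry and Wennman \cite[Theorems 1.6 and 9.1]{NW} proved convergence for Jordan domains with piecewise $C^2$ boundary and no cusps. They identified the \emph{forbidden region} as a quadrature domain, and showed that it has finitely many nodes if the boundary is $C^2$. They also asked which regions can be forbidden, and which holes produce a given one \cite[Problems 1.1 and 1.2]{NW}.

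\subsection{Arbitrary holes}
Write $U^\eta(z)=\int\log|z-\zeta|\,\diff\eta(\zeta)$, and let $m_E$ be the restriction of $m$ to $E$.

\begin{defn}
A bounded open set $\Omega$ is a \emph{quadrature domain} for a finite positive measure $\nu$ carried by $\Omega$ if the \emph{Schwarz potential} $U^{m_\Omega}-U^\nu$ is nonnegative and vanishes outside $\Omega$.
\end{defn}

When $\nu$ has compact support in $\Omega$, this is equivalent to the inequality $\int s\,\diff\nu\le\int_\Omega s\,\diff m$ for integrable subharmonic functions $s$; see \cite{GS,Sa}.

The hole event does not see sets of zero area, whereas classical balayage distinguishes a disk from a slit disk. So we need a different kind of sweeping.

\begin{defn}
We write $\Bal(\nu,\G^c)$ for the Riesz measure of the largest subharmonic function on $\C$ that is at most $U^\nu$ \emph{almost everywhere} on $\G^c$.
\end{defn}

\begin{thm}\label{thm:main}
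Let $\G$ be any bounded Borel set. There are a bounded open set $\Omega$ and a measure $\nu$, carried by a relatively closed subset of $\Omega$ of zero area, such that $\Omega$ is a quadrature domain for $\nu$ and
\[
L^{-2}\mu_{L,\G}\longrightarrow\Bal(\nu,\G^c)+m_{\C\setminus\Omega}
\]
vaguely in distribution as $L\to\infty$. Moreover, with $\calE=\frac12\int|z|^2\,\diff(m_\Omega-\nu)$,
\[
-\calE L^4-o(L^4)\le\log\PP(\calH_L(\G))\le-\calE L^4+O(L^2\log L).
\]
\end{thm}

We call $\Omega$ the forbidden region of $\G$; it may be empty. The pair $(\Omega,\nu)$ is characterized in \S\ref{s:extremal}. In this generality the term $o(L^4)$ cannot be improved (Example~\ref{ex:slow}).

\subsection{Finitely many nodes and the inverse problem}
For a Jordan domain $\G$, let $\omega_\lambda$ be harmonic measure seen from $\lambda$, and let $g(\cdot,\lambda)\ge0$ be the Green function, extended by zero outside $\G$.

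\begin{thm}\label{thm:nodes}
Let $\G$ be any Jordan domain.
\begin{enumerate}
\item[(a)] We have $\G\subset\Omega$ and $\Bal(\nu,\G^c)=\int\omega_\lambda\,\diff\nu(\lambda)$. The measure $\nu$ is carried by a relatively closed subset of $\G$ that is locally a point or an analytic arc.
\item[(b)] Suppose that each point of $\partial\G$ is the vertex of an open circular sector in $\G$ with opening greater than $\pi/2$. Then $\overline\G\subset\Omega$, and $\nu=\sum_\lambda\rho_\lambda\delta_\lambda$ has finite support.
\item[(c)] There is a Jordan domain bounded by two analytic arcs that meet at right angles, for which $\nu$ has no atoms and $\Omega$ is a non-circular ellipse.
\end{enumerate}
\end{thm}

The sectors in (b) need not be uniform. The hypothesis covers all $C^1$ domains, Lipschitz domains with constant less than $1$, obtuse corners and inward cusps. By (c), the angle $\pi/2$ cannot be lowered.

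\begin{thm}\label{thm:inverse}
Let $\Omega_0$ be a quadrature domain for $\nu_0=\sum_{\lambda\in\Lambda}\rho_\lambda\delta_\lambda$, where $\Lambda$ is finite and $\rho_\lambda>0$, and let $w_0$ be its Schwarz potential. The forbidden region of a Jordan domain $\G$ equals $\Omega_0$, up to a null set, if and only if $\Lambda\subset\G$ and the function
\[
w_0-\sum_{\lambda\in\Lambda}\rho_\lambda\,g(\cdot,\lambda)
\]
is nonnegative in $\G$ and tends to zero at each point of $\Lambda$. In that case $\nu=\nu_0$.
\end{thm}

When $\Omega_0$ is a disk, this is the disk-likeness condition of \cite[Theorem 1.4]{NW}. That theorem therefore needs no boundary regularity, which confirms an expectation stated there. As for possible shapes, every bounded open set is a forbidden region up to a null set (Example~\ref{ex:packing}). However, some quadrature domains with three nodes come from no Jordan domain (Example~\ref{ex:three}). We do not have an intrinsic description of those that do.

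\subsection{The second term of the hole probability}
Put $v=U^{m_\Omega}-U^{\Bal(\nu,\G^c)}$. In the setting of Theorem~\ref{thm:nodes}(b), $v$ is nonnegative, vanishes at the nodes, and satisfies $\Delta v=2$ in $\G$. Hence its Hessian at a node $\lambda$ has rank $k_\lambda\in\{1,2\}$.

\begin{thm}\label{thm:second}
Let $\G$ be a Jordan domain with $C^{1,\beta}$ boundary, $0<\beta<1$. Then
\[
\log\PP(\calH_L(\G))=-\calE L^4+\kappa L^2\log L+O(L^2),
\qquad \kappa=\frac12\sum_\lambda k_\lambda\rho_\lambda .
\]
\end{thm}

If all the Hessians are nonsingular, then $\kappa=m(\Omega)$. For the unit disk, $\calE=\e^2/4$ and $\kappa=\e$. There are analytic holes with the same forbidden region as the disk and $\kappa=\e/2$ (Example~\ref{ex:rank}). Since $\kappa>0$, the error in the upper bound of Theorem~\ref{thm:main} has the optimal order. We do not determine the term of order $L^2$.

\subsection{The extremal problem and the method}
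For a compactly supported function $u$, put
\[
\mu_u=m-\tfrac1{2\pi}\Delta u,\qquad \dir(u)=\int|\nabla u|^2\,\dA,\qquad
J(u)=\tfrac1{2\pi}\dir(u)+2\int u\,\diff m .
\]
On nonnegative functions, $J$ is a rescaled form of the Zeitouni--Zelditch functional \cite{ZZ}. The hole enters only through the space
\[
H_\G=\{\phi\in H^1(\C):\phi=0\text{ a.e.\ on }\G^c\}.
\]
We minimize $J(u)$ over those $u\ge0$ for which $\mu_u$ is positive and annihilates $H_\G$. The minimum is $\calE$, and it is positive exactly when $H_\G\ne\{0\}$. The argument has three parts.

\smallskip\noindent{\sc Step 1:} \emph{A pair of potentials.} By penalization we construct the minimizer $v$ together with a Lagrange multiplier $w$, which turns out to be the Schwarz potential of $\Omega$. No stability theory for obstacle problems is needed.

\smallskip\noindent{\sc Step 2:} \emph{Truncation without moving the zeros.} A Borel set is sensitive to arbitrarily small displacements. We therefore pass from $F_L$ to a polynomial by a change of variables that keeps the zeros in a large disk exactly in place.

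\smallskip\noindent{\sc Step 3:} \emph{Smearing at a variable scale.} One electrostatic inequality gives both upper bounds. Applied to a Gram determinant, it also gives the lower bound in Theorem~\ref{thm:second}.

\subsection{Related work}
For disks, Sodin and Tsirelson \cite{ST} found the order $L^4$ and Nishry \cite{Ni} found the constant. The proofs in \cite{GN,NW} give the error $O(L^2\log^2L)$. Du \cite{Du} extended the results for disks to power-exponential weights, with the analogous error. On compact Riemann surfaces, Dinh, Ghosh and Wu \cite{DGW} proved convergence for holes with piecewise $C^{1+\epsilon}$ boundary. For smooth holes in that setting, Wu and Xie \cite{WX} obtained an error corresponding to $O(L^2\log L)$. None of these works identifies the second term. For the Ginibre ensemble, lower-order terms for the disk go back to Forrester \cite{Fo}, and other holes are treated under boundary conditions in \cite{AR,Ch}.

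Several ingredients are borrowed. The extremal pairs of \S\ref{s:extremal} are a weak form of the sufficient condition in \cite[Lemma 10.2]{NW}; the new point is that a pair always exists. Sweeping modulo null sets belongs to Kac's approach to potential theory \cite{St}. The role of approximation in energy by absolutely continuous measures was studied for Coulomb gases by Berman \cite{Be}. Smearing of charges is due to Onsager \cite{On}, and is used with a constant radius in \cite{GN}. The lower bound in \S\ref{s:second} generalizes the dominant-term construction of \cite{ST,Ni}. It uses atomization in the spirit of \cite{LM} and a chaining argument of Talagrand \cite{Ta}.

\subsection{Structure of the paper}
After the preliminaries in \S\ref{s:prelim}, we solve the extremal problem in \S\ref{s:extremal} and prove Theorem~\ref{thm:nodes}(a),(b) in \S\ref{s:jordan}. Theorems~\ref{thm:main} and~\ref{thm:second} are proved in \S\ref{s:limit} and \S\ref{s:second}. Theorem~\ref{thm:inverse}, Theorem~\ref{thm:nodes}(c) and the examples are in \S\ref{s:examples}.

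\section{Preliminaries and notation}\label{s:prelim}

\subsection{Conventions}
In \S\S\ref{s:extremal}--\ref{s:second} we rescale so that $\G\subset\D$. Constants $c,C>0$ do not depend on $L$, which is always large. The mean of $u$ over the circle with center $z$ and radius $r$ is $\calM_ru(z)$, and $\Sigma(\eta)=\int U^\eta\,\diff\eta$. Cutoff functions are smooth, with values in $[0,1]$.

\subsection{Potentials and Sobolev spaces}
The following facts are standard \cite{AH,La}. For a compactly supported positive measure $\eta$, the conditions $\Sigma(\eta)>-\infty$, $\eta\in H^{-1}$ and $U^\eta\in H^1_{\rm loc}$ are equivalent. Such a measure acts on $H^1$ by integration of quasi-continuous representatives, which we always use. Subharmonic functions are quasi-continuous, and locally bounded ones lie in $H^1_{\rm loc}$. If $\eta$ is a difference of two such measures with equal masses, then $\Sigma(\eta)=-\frac1{2\pi}\dir(U^\eta)$.

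Let $\calS$ be the class of compactly supported $u\in L^1$ with $\mu_u\ge0$. We identify $u\in\calS$ with $U^{m-\mu_u}$, so that $\frac12|z|^2-u$ is subharmonic. Thus $u$ is lower semicontinuous, and an inequality that holds a.e.\ between members of $\calS$ holds everywhere. Jensen's formula and Fubini's theorem give, for $u,u'\in\calS$,
\begin{gather}
\calM_ru(z)=u(z)+\frac{r^2}2-\int\log^+\frac r{|z-\zeta|}\,\diff\mu_u(\zeta)
\quad\text{if }u(z)<\infty,\label{eq:jensen}\\
\int u\,\diff(\mu_{u'}-m)=\int u'\,\diff(\mu_u-m).\label{eq:recip}
\end{gather}
For compactly supported $u,\phi\in H^1$, put $\langle\mu_u,\phi\rangle=\int\phi\,\diff m+\frac1{2\pi}\int\nabla u\cdot\nabla\phi\,\dA$. This equals $\int\phi\,\diff\mu_u$ if $u\in\calS$, and
\begin{equation}\label{eq:expand}
J(u+\phi)=J(u)+2\langle\mu_u,\phi\rangle+\tfrac1{2\pi}\dir(\phi).
\end{equation}

The next lemma is known. The proof combines the arguments of \cite[Lemma 5.2]{NW} and \cite[\S2]{DGW}.

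\begin{lem}\label{lem:zero}
If $u\in\calS$ and $u\ge0$, then $\mu_u$ and $m$ have the same restriction to $\{u=0\}$.
\end{lem}

\begin{proof}
If $u(z_0)=0$, then \eqref{eq:jensen} gives $\mu_u(\D(z_0,r))\le\frac12\e^2r^2$. Hence the singular part of $\mu_u$ does not charge $\{u=0\}$. Suppose also that $z_0$ is a density point of $\{u=0\}$, and put $u_r(z)=r^{-2}u(z_0+rz)$. The subharmonic functions $\frac12|z|^2-u_r$ are at most $\frac12|z|^2$ and vanish at $0$, so they are precompact in $L^1_{\rm loc}$. As $r\to0$ we have $u_r\to0$ locally in measure, and therefore in $L^1_{\rm loc}$. Taking Laplacians gives $r^{-2}\mu_u(\D(z_0,r))\to1$.
\end{proof}

\subsection{Jordan domains}\label{ss:jordan}
The exterior of a Jordan domain $\G$ is connected and has boundary $\partial\G$. It is therefore non-thin at each point of $\partial\G$ \cite[Theorem 3.8.3]{Ra}. This has two consequences. First, subharmonic functions that agree a.e.\ on $\G^c$ agree everywhere on $\G^c$. Second, $H_\G=H_0^1(\G)$. Indeed, $\phi\in H_\G$ vanishes quasi-everywhere in the exterior and is finely continuous quasi-everywhere. So it vanishes quasi-everywhere on $\G^c$, which characterizes $H^1_0(\G)$ \cite[Chapter 6 and Theorem 9.1.3]{AH}.

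\section{The constrained extremal problem}\label{s:extremal}

\subsection{Existence of an extremal pair}
Let
\[
\calK_\G=\{u\in\calS\cap H^1:\ u\ge0,\ \langle\mu_u,\phi\rangle=0\text{ for all }\phi\in H_\G\}.
\]

\begin{defn}
An \emph{extremal pair} for $\G$ consists of $v\in\calK_\G$ and $w\in\calS$ such that
\[
v\le w,\qquad v=w\text{ a.e.\ on }\G^c,\qquad\int v\,\diff\mu_w=0 .
\]
\end{defn}

\begin{prop}
Every bounded Borel set has an extremal pair.
\end{prop}

\begin{proof}
Let $B=\D(0,a+1)$, where the absolute constant $a>3$ is chosen below. Give $H_0^1(B)$ the Dirichlet inner product.

\smallskip\noindent{\sc Step 1.} \emph{Penalization.} The functions $u\in H^1_0(B)$ for which $\mu_u$ annihilates $H_\G$ form a closed affine space parallel to $H_\G^\perp$. It contains a fixed smooth function $u_*\ge0$ that is supported in $\D(0,2)$ and equals $\frac12|z|^2$ near $\overline\D$. Let $v_k$ minimize
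\[
J_k(u)=\tfrac1{2\pi}\dir(u)+2\int(u^++ku^-)\,\diff m
\]
on this space. Then $J_k(v_k)\le J(u_*)$. The second term is convex and continuous on $L^2$. By the sum rule for subdifferentials, there is a function $\beta_k$ with values in $[-k,1]$, equal to $1$ on $\{v_k>0\}$ and to $-k$ on $\{v_k<0\}$, such that
\[
\int(\nabla v_k\cdot\nabla\psi+2\beta_k\psi)\,\dA=0,\qquad\psi\in H_\G^\perp .
\]
Let $w_k\in H_0^1(B)\cap C(\overline B)$ solve $\Delta w_k=2\beta_k$. Then $p_k=w_k-v_k$ belongs to $H_\G$, and
\begin{equation}\label{eq:pk}
\int\nabla p_k\cdot\nabla\phi\,\dA=2\int(1-\beta_k)\phi\,\dA,\qquad\phi\in H_\G .
\end{equation}

\smallskip\noindent{\sc Step 2.} \emph{Signs.} Taking $\phi=p_k^-$ gives $p_k\ge0$. On the open set $\{w_k<0\}$ we thus have $v_k<0$ and $\Delta w_k=-2k$. By the minimum principle this set is empty. In $B$ we have $\mu_{w_k}=(1-\beta_k)m\ge0$. For $0\le\psi\in C_c^\infty(B)$, take $\phi=\psi\min(1,p_k/\epsilon)$ in \eqref{eq:pk}, drop the nonnegative term containing $|\nabla p_k|^2$, and let $\epsilon\to0$. The result is
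\[
\int\nabla p_k\cdot\nabla\psi\,\dA\le2\int(1-\beta_k)\psi\,\dA ,
\]
which says that $\mu_{v_k}\ge0$ in $B$.

\smallskip\noindent{\sc Step 3.} \emph{Supports.} Outside $\overline\D$ we have $w_k=v_k$, so there $\Delta w_k=2$ wherever $w_k>0$. Hence $w_k$ is subharmonic in $B\setminus\overline\D$, and the sub-mean value inequality gives $w_k\le J(u_*)$ on $|z|=2$. The Schwarz potential of $\D(0,a)$ is
\begin{equation}\label{eq:Wa}
W_a(z)=\tfrac12(|z|^2-a^2)-a^2\log(|z|/a),\qquad|z|\le a,
\end{equation}
extended by zero. Choose $a$ with $W_a(2)\ge J(u_*)$. In $2<|z|<a+1$, the function $w_k-W_a$ is subharmonic where it is positive, and it is nonpositive on the boundary. So $w_k=v_k=0$ for $|z|\ge a$. After extension by zero, $v_k,w_k\in\calS$.

\smallskip\noindent{\sc Step 4.} \emph{The limit.} The restrictions of $\mu_{v_k}$ and $\mu_{w_k}$ to $B$ have mass $m(B)$. Along a subsequence they converge weakly, and $v_k\to v$, $w_k\to w$ in $L^1$, with $v,w\in\calS$. The bound on $J_k(v_k)$ shows that $v_k\to v$ weakly in $H^1$ and that $v\ge0$. Thus $v\in\calK_\G$, $v\le w$, and $v=w$ a.e.\ on $\G^c$. Finally, $\mu_{w_k}$ vanishes on $\{v_k>0\}$, so
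\[
0\ge\int v_k\,\diff\mu_{w_k}=\int_BU^{m_B}\,\diff\mu_{w_k}
+\iint_{B\times B}\log\frac1{|z-\zeta|}\,\diff\mu_{v_k}(z)\,\diff\mu_{w_k}(\zeta).
\]
The right side is lower semicontinuous under weak convergence. Hence $\int v\,\diff\mu_w\le0$, and equality holds because $v\ge0$.
\end{proof}

\subsection{The structure of the pair}
Given an extremal pair, put
\[
\Omega=\{w>0\},\qquad\calI=\Omega\cap\{v=0\},\qquad\nu=\mu_w|_\Omega,\qquad\sigma=\mu_v|_\Omega .
\]

\begin{prop}\label{prop:structure}
The following statements hold.
\begin{enumerate}
\item[(a)] The function $v$ is the unique minimizer of $J$ on $\calK_\G$, and $J(v)=\int w\,\diff m=\calE$.
\item[(b)] We have $\mu_w=\nu+m_{\Omega^c}$ and $\mu_v=\sigma+m_{\Omega^c}$. Thus $\Omega$ is a quadrature domain for $\nu$ with Schwarz potential $w$. The set $\calI$ is closed in $\Omega$, carries $\nu$, and has zero area.
\item[(c)] We have $\sigma=\Bal(\nu,\G^c)$.
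\item[(d)] Each component of $\{v>0\}$ meets $\G^c$ in a set of positive area, and the extremal pair is unique.
\end{enumerate}
\end{prop}

\begin{proof}
For each $t>0$, the function $(\min(w,t)-v)^+$ belongs to $H_\G$. Therefore
\begin{equation}\label{eq:carried}
\mu_u(\{v<w\})=0,\qquad u\in\calK_\G .
\end{equation}
Since $v=w=0$ on $\Omega^c$, Lemma~\ref{lem:zero} gives the two decompositions in (b). It also gives $m(\calI)=\mu_v(\calI)$, which is zero by \eqref{eq:carried}. The rest of (b) follows from the definition of a pair.

For $u\in\calK_\G$, \eqref{eq:carried} and \eqref{eq:recip} yield
\[
\langle\mu_v,u\rangle=\int(u-v)\,\diff m+\int w\,\diff\mu_u=\int(w-v)\,\diff m+\int u\,\diff\mu_w .
\]
With $u=v$ this gives $J(v)=\int w\,\diff m$. Integration by parts against $\Delta|z|^2=4$ shows that this number is $\calE$. For general $u$ it gives $\langle\mu_v,u-v\rangle\ge0$, so $J(u)\ge J(v)+\frac1{2\pi}\dir(u-v)$ by \eqref{eq:expand}. This proves (a).

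For (c), note that $U^\sigma-U^\nu=w-v$ vanishes a.e.\ on $\G^c$. Let $s$ be subharmonic with $s\le U^\nu$ a.e.\ on $\G^c$. Then $\phi=\max(s,U^\sigma)-U^\sigma$ vanishes a.e.\ on $\G^c$, so $\max(s,U^\sigma)=U^{\sigma'}$ for a compactly supported positive measure $\sigma'$. We have
\[
\Sigma(\sigma')\ge\int U^\sigma\,\diff\sigma'=\int U^{\sigma'}\diff\sigma\ge\Sigma(\sigma)>-\infty,
\]
so $\phi\in H_\G$. Now $\frac1{2\pi}\dir(\phi)=\int\phi\,\diff(\sigma-\sigma')\le\int\phi\,\diff\mu_v=0$. Hence $s\le U^\sigma$.

For (d), let $V$ be a component of the open set $\{v>0\}$. The function $v$ vanishes on $\partial V$ and is absolutely continuous on almost every horizontal and vertical line. So $v1_V\in H^1$, and $\langle\mu_v,v1_V\rangle>0$. Thus $v1_V\notin H_\G$, which is the first claim. Any other extremal pair has the form $(v,w')$, by (a). The difference $w-w'$ is harmonic in $V$ and vanishes on a subset of positive area, hence throughout $V$. On $\{v=0\}$ we have $w=w'=0$ a.e., by (b).
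\end{proof}

\section{Quadrature domains with finitely many nodes}\label{s:jordan}

\begin{proof}[Proof of Theorem~\ref{thm:nodes}\,{\rm(a)}]
By \S\ref{ss:jordan}, $v=w$ everywhere on $\G^c$, so $\calI\subset\G$. Since $C_c^\infty(\G)\subset H_\G$, we have $\mu_v(\G)=0$. In particular $\Delta v=2$ in $\G$ and $\nu(\C)=m(\Omega)\ge m(\G)>0$.

Recall that $U^{\omega_\lambda}=\log|\cdot-\lambda|+g(\cdot,\lambda)$ on $\C$. The measures $\sigma$ and $\int\omega_\lambda\,\diff\nu(\lambda)$ are both carried by $\G^c$, and both have potential $U^\nu$ there. For any compactly supported measure $\eta\ge0$ on $\G^c$, Fubini's theorem gives $U^\eta(z)=\int U^\eta\,\diff\omega_z$ for $z\in\G$. So the two measures coincide, and
\begin{equation}\label{eq:green}
w-v=\int g(\cdot,\lambda)\,\diff\nu(\lambda).
\end{equation}
It follows that $\G\subset\Omega$ and $\calI=\{z\in\G:v(z)=0\}$.

At $\lambda\in\calI$, the Hessian of $v$ is positive semidefinite with trace $2$. Choose orthonormal coordinates $(x,y)$ centered at $\lambda$ in which it is diagonal and $v_{yy}\ge1$. Near $\lambda$, the set $\{v_y=0\}$ is an analytic graph
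\begin{equation}\label{eq:graph}
y=y_0(x),\qquad y_0(x)=O(x^2),
\end{equation}
and it contains all nearby zeros of $v$. On this graph the analytic function $v$ either has an isolated zero or vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodes}\,{\rm(b)}]
Let $z_0\in\partial\G$. Shrink the sector at $z_0$ to one of opening $\theta>\pi/2$ whose closure, apart from $z_0$, lies in $\G$. Use polar coordinates $(t,\vartheta)$ in it, with $0<\vartheta<\theta$. By \eqref{eq:green}, $w-v$ is positive and superharmonic in $\G$. The minimum principle gives $w-v\ge c\,t^{\pi/\theta}\sin(\pi\vartheta/\theta)$ in the sector. Hence $\calM_tw(z_0)\ge c\,t^{\pi/\theta}$ for small $t$. If $w(z_0)=0$, this contradicts \eqref{eq:jensen}, because $\pi/\theta<2$.

Thus $v=w>0$ on $\partial\G$. So $\overline\G\subset\Omega$, and $\calI$ is compact. By the local description above, $\calI$ is a finite union of points and closed Jordan curves. Inside such a curve, the nonnegative subharmonic function $v$ would vanish, contradicting $\Delta v=2$. Hence $\calI$ is finite.
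\end{proof}

\section{The limiting conditional zero distribution}\label{s:limit}

\subsection{Truncation without moving the zeros}
Let $R_0$ be a large constant, with $\overline\Omega\subset\D(0,R_0-1)$. Put
\[
n=\lceil R_0^2L^2\rceil,\qquad N=n-1,\qquad R=\sqrt n/L,\qquad
\|F\|^2=L^2\int|F|^2\e^{-L^2|z|^2}\diff m .
\]
Entire functions satisfy $|F(z)|\le\|F\|\e^{L^2|z|^2/2}$. Write $F_L=P_L+T$, where $P_L$ is the Taylor polynomial of degree $N$. On polynomials of degree at most $N$, the law of $P_L$ has density proportional to $\e^{-\|P\|^2}$.

\begin{lem}\label{lem:compare}
Given $b,K>0$, the following holds if $R_0$ is large enough and $L\ge L_0$. Let $p$ and $p'$ be the probabilities that the zeros in $\D(0,b)$ of $F_L$ and of $P_L$, respectively, belong to a given Borel set of configurations. Then
\[
p\le4p'+\e^{-KL^4},\qquad p'\le4p+\e^{-KL^4}.
\]
\end{lem}

\begin{proof}
We may enlarge $b$ so that $b\ge1$ and $b^4>20K$. Let $\mathcal B$ be the set of polynomials of degree at most $N$ with $\|P\|\le L^3$ and $\max_{|z|\le b}|P|\ge1$. We have $\PP(\|P_L\|>L^3)\le2^n\e^{-L^6/2}$. If $\max_{|z|\le b}|P_L|<1$, Cauchy's estimate gives $|\xi_k|^2\le\e^{-k}$ for all $k\le b^2L^2/\e$, an event of probability at most $\e^{-b^4L^4/20}$. Next, $|\xi_k|\le2^k$ for all $k\ge n$ outside an event of probability at most $2\exp(-4^n)$. For $R_0\ge16b\sqrt\e$, these inequalities imply
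\begin{equation}\label{eq:tail}
\max_{|z|\le4b}|T|\le2^{1-n}.
\end{equation}
So, outside an event of probability at most $\e^{-KL^4}$, we have $P_L\in\mathcal B$ and \eqref{eq:tail}. Since $T$ is independent of $P_L$, we may fix a tail $T$ satisfying \eqref{eq:tail}.

We use Cartan's estimate \cite[Chapter I, Theorem 11]{Le}: if $f$ is entire, $|f(0)|=1$ and $0<\epsilon<1$, then $\log|f|\ge-C_\epsilon\log\max_{|z|=2\e r}|f|$ in $\D(0,r)$, outside disks whose radii sum to at most $\epsilon r$. Apply this and Jensen's formula around a point of $\overline\D(0,b)$ where $|P|\ge1$. We obtain $C_1=C_1(b)\geq1$ such that each $P\in\mathcal B$ has at most $C_1L^2$ zeros in $\D(0,2b)$, and belongs to
\[
\mathcal B_t=\Big\{P\in\mathcal B:\min_{|z|=t}|P|\ge\e^{-C_1L^2}\Big\}
\]
for a set of $t\in[b,2b]$ of length at least $b/2$.

Fix $t\in[b,2b]$, let $(T_0,T_1)$ be $(0,T)$ or $(T,0)$, and put $\delta=\frac14\e^{-(C_1+2b^2)L^2}$. If $R_0$ is large and $P$ is within distance $\delta$ of $\mathcal B_t$, then $|P+T_0|\ge\frac12\e^{-C_1L^2}$ on $|z|=t$. Let $Q$ be the monic polynomial whose zeros are those of $P+T_0$ in $\D(0,t)$. It depends holomorphically on $P$, and its degree is locally constant and at most $C_1L^2$. The remainder of $T_0-T_1$ on division by $Q$ is
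\[
I(z)=\frac1{2\pi i}\int_{|\zeta|=4b}(T_0-T_1)(\zeta)\frac{Q(\zeta)-Q(z)}{Q(\zeta)(\zeta-z)}\,\diff\zeta .
\]
For $|z|\le b$ we have $|Q(z)/Q(\zeta)|\le2^{\deg Q}$. Also $\|z^j\|^2=j!L^{-2j}\le C_1^j$ for $j\le C_1L^2$. Hence $\|I\|\le2^{-n}\e^{C_2L^2}$, where $C_2$ depends only on $b$. For large $R_0$ this is at most $\delta\e^{-L^2}$.

Put $\Theta(P)=P+I$. Then $\Theta(P)+T_1$ is divisible by $Q$. By Rouch\'e's theorem it has no other zeros in $\D(0,t)$. So its zeros in that disk are exactly those of $P+T_0$.

By Cauchy's estimate, $\|\Theta'-\mathrm{id}\|\le2\e^{-L^2}$ within distance $\delta/2$ of $\mathcal B_t$. Two points of $\mathcal B_t$ with the same image are at most $2\delta\e^{-L^2}$ apart, so they coincide. On $\mathcal B_t$, the real Jacobian of $\Theta$ is at least $(1-2\e^{-L^2})^{2n}=1-o(1)$, and $\|\Theta(P)\|^2=\|P\|^2+o(1)$. Thus $\Theta$ decreases the Gaussian measure of a Borel subset of $\mathcal B_t$ by a factor of at most $2$. Averaging over $t$ costs another factor $2$, and integration over $T$ finishes the proof.
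\end{proof}

\subsection{Joint density of the zeros}
Write $m_R=m_{\D(0,R)}$ and
\[
c_R=R^2(\log R-\tfrac12),\qquad\psi_R=U^{m_R}-c_R,\qquad
a_R=2R^2c_R-\Sigma(m_R)=R^4(\log R-\tfrac34).
\]
Then $\psi_R\le\frac12|z|^2$, with equality on $\D(0,R)$. By Stirling's formula, the Gram determinant of $1,z,\dots,z^N$ is
\begin{equation}\label{eq:Z}
\calZ=\prod_{k=0}^N\frac{k!}{L^{2k}}=\exp\big(a_RL^4+n\log L+O(L^2)\big).
\end{equation}
Let $\Delta(\bz)$ be the Vandermonde determinant and $Q_\bz=\prod_j(z-z_j)$. The zeros of $P_L$, in uniformly random order, have density (compare \cite{ZZ,GN})
\begin{equation}\label{eq:density}
f(\bz)=\pi^{-N}\calZ\,|\Delta(\bz)|^2\,\|Q_\bz\|^{-2n}.
\end{equation}
The exact constant matters in \S\ref{s:second}, so we verify it. The coefficients of $P_L$ have density $\pi^{-n}\calZ\e^{-\|P\|^2}$. The map $(a,\bz)\mapsto aQ_\bz$ is $N!$-to-one with real Jacobian $|a|^{2N}|\Delta(\bz)|^2$. Integration in $a$ gives $\pi N!\|Q_\bz\|^{-2n}$, and the factorials cancel.

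\begin{lem}\label{lem:onsager}
Let $u\in H^1$ be supported in $\D(0,R)$. For any points $z_1,\dots,z_n$ and radii $r_j>0$,
\[
\log|\Delta(z_1,\dots,z_n)|^2\le L^4(a_R+J(u))+\sum_{j=1}^n\big(2L^2\calM_{r_j}(\psi_R-u)(z_j)-\log r_j\big).
\]
\end{lem}

\begin{proof}
Let $\varsigma$ be the sum of the uniform probability measures on the circles $|z-z_j|=r_j$. Subharmonicity gives $\log|\Delta|^2\le\Sigma(\varsigma)-\sum\log r_j$. The measure $\eta=\varsigma-L^2m_R$ has mass zero, and
\[
\Sigma(\varsigma)=\Sigma(\eta)+2L^2\int\psi_R\,\diff\varsigma+a_RL^4 .
\]
Expanding $\dir(U^\eta+L^2u)\ge0$ gives $\Sigma(\eta)\le L^4J(u)-2L^2\int u\,\diff\varsigma$.
\end{proof}

\begin{prop}\label{prop:density}
Let $\tilde w\in\calS$ and $u\in H^1$ be supported in $\D(0,R)$, and let $\varrho$ be a Borel function with $0<\varrho\le1/L$ a.e. Put
\[
V(z)=\varrho(z)^{-1}\exp\big(2L^2(\tilde w(z)-\calM_{\varrho(z)}u(z))\big)\quad\text{for }|z|\le2R,
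\]
and $V(z)=|z|^{-3}$ for $|z|>2R$. Then, for a.e.\ $\bz$,
\[
f(\bz)\le\exp\Big(L^4\Big(J(u)-2\int\tilde w\,\diff m\Big)+n\log L+\Xi+CL^2\Big)\prod_{j=1}^NV(z_j)
\]
with $\Xi=0$. If $\mu_{\tilde w}=\theta m$ with $\theta$ bounded, this also holds with
\[
\Xi=L^2\int\theta\log\theta\,\diff m-n\log n.
\]
\end{prop}

\begin{proof}
Let $\tau$ be the restriction of $\mu_{\tilde w}$ to $\D(0,R)$; it has mass $R^2$. We claim that
\[
n\log\|Q_\bz\|^2\ge L^2\int\log\big(|Q_\bz|^2\e^{-L^2|z|^2}\big)\diff\tau-\Xi .
\]
For $\Xi=0$ this follows from the pointwise bound on $Q_\bz$. For the other value, apply Jensen's inequality to
\[
\|Q_\bz\|^2\ge n\int\theta^{-1}|Q_\bz|^2\e^{-L^2|z|^2}R^{-2}\diff\tau .
\]
Now $U^\tau=c_R+\psi_R-\tilde w$ and $\int|z|^2\diff\tau=\frac12R^4-2\int\tilde w\,\diff m$. Therefore
\[
-n\log\|Q_\bz\|^2\le-2L^4\Big(a_R+\int\tilde w\,\diff m\Big)-2L^2\sum_{j=1}^N(\psi_R-\tilde w)(z_j)+\Xi+CL^2 .
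\]

Apply Lemma~\ref{lem:onsager} with $r_j=\varrho(z_j)$ if $|z_j|\le2R$, and $r_j=|z_j|/2$ otherwise. In both cases $\calM_{r_j}\psi_R(z_j)\le\psi_R(z_j)+L^{-2}$. For the extra point take $r_n=1$, and average over $|z_n|=2R$. This point contributes $O(L^2)$ on the right and $2\sum_{j\le N}\log\max(|z_j|,2R)$ on the left. Insert both estimates and \eqref{eq:Z} into \eqref{eq:density}. The terms containing $a_R$ and $\psi_R$ cancel, and the proposition follows.
\end{proof}

\subsection{Upper bound for linear statistics}
Let $\varphi\ne0$ be a real smooth function supported in $\D(0,b)$, where $1\le b<R_0$, and fix $s\in\mathbb R$. Apply Proposition~\ref{prop:density} with $\Xi=0$ and
\[
\tilde w=w,\qquad u=v+s\varphi,\qquad
\frac1{\varrho(z)}=L^2\Big(1+\int_{\D(0,3R)}\frac{\diff\mu_v(\zeta)}{|z-\zeta|}\Big).
\]
Then $\int_{\D(0,2R)}\varrho^{-1}\dA\le CL^2$. By \eqref{eq:jensen} and $\log^+x\le x$, we have $v-\calM_\varrho v\le L^{-2}$ a.e.\ in $\D(0,2R)$. Since $w=v$ a.e.\ on $\G^c$, it follows that
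\[
\int_{\G^c}V\e^{2sL^2\varphi}\,\dA\le CL^2.
\]
Put $X=L^{-2}\sum_j\varphi(z_j)-\int\varphi\,\diff\mu_v$. From \eqref{eq:expand} and $J(v)=\int w\,\diff m=\calE$ we get
\[
\int_{(\G^c)^N}\e^{2sL^4X}f\,\dA^N\le\exp\Big(-\calE L^4+\frac{s^2}{2\pi}\dir(\varphi)L^4+CL^2\log L\Big).
\]
With $s=0$ and Lemma~\ref{lem:compare}, this is the upper bound in Theorem~\ref{thm:main}. Given $\epsilon>0$, take instead $s=\pm2\pi\epsilon/\dir(\varphi)$. Markov's inequality and Lemma~\ref{lem:compare}, with $K$ large, then give for the zeros of $F_L$
\begin{equation}\label{eq:deviation}
\PP\big(\calH_L(\G)\cap\{|X|\ge\epsilon\}\big)\le
\exp\Big(-\calE L^4-\frac{2\pi\epsilon^2}{\dir(\varphi)}L^4+CL^2\log L\Big).
\end{equation}

\subsection{Lower bound for the hole probability}
Let $D=\D(0,R_0)$ and $\mu=\mu_v|_D$.

\begin{lem}\label{lem:approx}
There are positive measures $\eta_k$ of mass $R_0^2$, with bounded densities vanishing outside $D\setminus\G$, such that $\eta_k\to\mu$ weakly and $\Sigma(\eta_k)\to\Sigma(\mu)$.
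\end{lem}

\begin{proof}
For positive measures on $\overline D$, convergence in $H^{-1}(\C)$ implies weak convergence and convergence of masses and energies. So it suffices to show that $\mu$ lies in the $H^{-1}$-closure of the cone of bounded nonnegative densities on $D\setminus\G$. If it does not, the Hahn--Banach theorem gives $\phi\in H^1(\C)$ with $\phi\le0$ a.e.\ on $D\setminus\G$ and $\int\phi\,\diff\mu>0$. Since $\overline\G\subset D$, we have $\phi^+1_D\in H_\G$. Thus $\int\phi\,\diff\mu\le\int\phi^+1_D\,\diff\mu_v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $B(\eta)=\sup_z(U^\eta(z)-\frac12|z|^2)$. This functional is upper semicontinuous under weak convergence of positive measures on $\overline D$. The maximum principle outside $\D(0,R)$ gives
\[
\log|Q_\bz|\le L^2\psi_R+L^2B\Big(L^{-2}\sum_j\delta_{z_j}\Big).
\]
Hence $\log\|Q_\bz\|^2\le2L^2B(L^{-2}\sum_j\delta_{z_j})+C\log L$.

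Fix $k$, and let the $z_j$ be independent with law $R_0^{-2}\eta_k$. Since this law has a bounded density carried by $\G^c$, Jensen's inequality gives
\[
\log\int_{(\G^c)^N}f\,\dA^N\ge\log\calZ+N(N-1)R_0^{-4}\Sigma(\eta_k)-n\,\EE\log\|Q_\bz\|^2-C_kL^2 .
\]
Almost surely $L^{-2}\sum_{j\le N}\delta_{z_j}\to\eta_k$, and $B$ is bounded above on these measures. By Fatou's lemma,
\[
\liminf_{L\to\infty}L^{-4}\log\int_{(\G^c)^N}f\,\dA^N\ge a_{R_0}+\Sigma(\eta_k)-2R_0^2B(\eta_k).
\]
Let $k\to\infty$. Because $U^\mu=U^{m_{R_0}}-v$, we have $\Sigma(\mu)=\Sigma(m_{R_0})-J(v)$ and $B(\mu)=c_{R_0}$. So the lower limit is at least $-J(v)=-\calE$. Lemma~\ref{lem:compare} with $K>\calE$ transfers this bound to $F_L$.

Dividing \eqref{eq:deviation} by the hole probability shows that $X\to0$ in conditional probability. A compactly supported continuous test function can be squeezed between smooth ones, so $L^{-2}\mu_{L,\G}\to\mu_v$. Proposition~\ref{prop:structure} identifies this limit.
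\end{proof}

\section{The second term for smooth holes}\label{s:second}

\subsection{The local scale}
In this section $\G$ is a Jordan domain with $C^{1,\beta}$ boundary. By \S\ref{s:jordan}, $\calI$ is finite and $\overline\G\subset\Omega$. We write $\nu=\sum_{\lambda\in\calI}\rho_\lambda\delta_\lambda$, allowing zero weights, and $M=\sum\rho_\lambda$. Near $\lambda\in\calI$ we use the coordinates of \eqref{eq:graph}.

Let $\omega_\infty$ be the equilibrium measure of $\overline\G$, and let $g_\infty$ be the exterior Green function with pole at infinity, extended by zero. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, the interior and exterior conformal maps are $C^{1,\beta}$ up to the boundary, with nonzero derivatives. So $\sigma$ and $\omega_\infty$ have positive $C^\beta$ densities with respect to arc length, and $v$ and $g_\infty$ are Lipschitz.

Put
\[
r(z)=\min\big\{L^{-1},\max\{L^{-2},\dist(z,\partial\G)\}\big\},\qquad\ell=\log(Lr).
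\]
The function $r$ is $1$-Lipschitz, and $\ell$ is supported in $\Omega$. Direct integration gives
\begin{equation}\label{eq:scale}
\dir(\ell)\le\int_{\D(0,2R)}\frac{\dA}{r^2}\le CL^2,\qquad\int\ell\,\diff\mu_v=-M\log L .
\end{equation}
The disk $\D(z,r(z)/2)$ meets $\partial\G$ only if $r(z)=L^{-2}$. Hence, using \eqref{eq:jensen},
\begin{equation}\label{eq:means}
L^2(v-\calM_{r/2}v)\le C,\qquad|\ell-\calM_{r/2}\ell|\le C .
\end{equation}

\subsection{The upper bound}
Let $B_\lambda=\{|x|\le L^{-k_\lambda/2},\ |y|\le L^{-1}\}$. If $k_\lambda=1$, the coefficient of $x^3$ in $v$ vanishes because $v\ge0$, so $v\le C(y^2+x^4)$ near $\lambda$. In either case $v\le CL^{-2}$ on $B_\lambda$.

Let $\nu_L$ be obtained by spreading each mass $\rho_\lambda$ uniformly over $B_\lambda$. Near each node, $\nu-\nu_L$ has zero mass and zero first moments. Thus $U^{\nu-\nu_L}$ and its derivatives are $O(L^{-1})$ on compact subsets of $\C\setminus\calI$. Take a cutoff $\chi$ supported in $\D(0,R_0)$ and equal to $1$ near $\overline\Omega$, and set
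\[
h=\chi U^{\nu-\nu_L},\qquad\tilde w=w+h .
\]
Then $\mu_{\tilde w}=\theta m$, where $\theta m=\nu_L$ on $\Omega$ and $\theta=1+O(L^{-1})$ elsewhere. So $\tilde w\in\calS$, and in Proposition~\ref{prop:density} we may take
\[
\Xi=(M+\kappa)L^2\log L-2n\log L+O(L^2).
\]

Let $\chi_1$ be a cutoff equal to $0$ near $\calI$ and to $1$ near $\G^c$. Choose
\[
u=v+\chi_1h+\tfrac12L^{-2}\ell,\qquad\varrho=r/2 .
\]
By \eqref{eq:recip}, $\int h\,\diff(\mu_v-m)=\int v\,\diff\nu_L=O(L^{-2})$. Together with \eqref{eq:expand} and \eqref{eq:scale}, this gives
\[
L^4\Big(J(u)-2\int\tilde w\,\diff m\Big)=-\calE L^4-ML^2\log L+O(L^2).
\]
On $\G^c$ we have $\tilde w=v+\chi_1h$. By \eqref{eq:means}, $V\le Cr^{-1}\e^{-\ell}=CL^{-1}r^{-2}$ on $\D(0,2R)\setminus\G$, so $\int_{\G^c}V\,\dA\le CL$. Integrate the bound of Proposition~\ref{prop:density} over $(\G^c)^N$. The multiples of $n\log L$ cancel, and Lemma~\ref{lem:compare} gives
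\[
\log\PP(\calH_L(\G))\le-\calE L^4+\kappa L^2\log L+CL^2 .
\]

\subsection{A dominant polynomial}
For the lower bound we construct a polynomial $F_0$ without zeros in $\overline\G$, and ask that $|P_L-F_0|<|F_0|$ on $\partial\G$.

By Hermite interpolation there are harmonic polynomials $h_1,h_2$ such that, at each $\lambda\in\calI$,
\[
h_1=y^2-x^2+O(|z-\lambda|^3),\qquad h_2=\tfrac12+\tfrac14k_\lambda+O(|z-\lambda|^3).
\]
Put $H=Lh_1+(\log L)h_2$. In a fixed small neighborhood of $\lambda$,
\[
L^2v-H\ge c\big(L^2(y-y_0(x))^2+L^{k_\lambda}x^2\big)-\big(\tfrac12+\tfrac14k_\lambda\big)\log L .
\]
For $k_\lambda=2$ this follows from $v\ge c|z-\lambda|^2$. For $k_\lambda=1$ it follows from $v\ge\frac12(y-y_0)^2$ and $H-H(\lambda)\le L(3(y-y_0)^2-\frac12x^2)$.

Fix a Jordan domain $\G_1$ with $\G\Subset\G_1\Subset\Omega$. On $\overline{\G_1}$, the function $v$ vanishes only on $\calI$. We conclude that
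\begin{equation}\label{eq:H}
\int_{\G_1}\e^{2H-2L^2v}\,\dA\le C,\qquad2\int H\,\diff\sigma=2\int H\,\diff\nu=(M+\kappa)\log L .
\end{equation}

\begin{lem}\label{lem:atom}
Let $\eta$ be a probability measure on $\partial\G$ whose arc length density is at least $1/C_0$ and has $C^\beta$ norm at most $C_0$. For each large integer $k$ there is a polynomial $q$ such that
\[
\log|q|\le kU^\eta+C\ \text{ on }\C,\qquad
\log|q|\ge kU^\eta-C\ \text{ where }\dist(z,\G)\le c/k .
\]
The constants depend only on $\G$ and $C_0$.
\end{lem}

\begin{proof}
Parametrize $\partial\G$ counterclockwise by $\gamma:\mathbb R/\mathbb Z\to\partial\G$, so that $\eta$ is the image of Lebesgue measure. Then $\gamma$ is $C^{1,\beta}$ and bi-Lipschitz. Let $I_j$ be the interval of length $1/k$ centered at $t_j=j/k$. Put $a_j=\gamma(t_j)-i\gamma'(t_j)/k$ and $q=\prod_j(z-a_j)$. Each $a_j$ is at distance at least $2c/k$ from $\G$. We must estimate the sum of
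\[
\delta_j=\log|z-a_j|-k\int_{I_j}\log|z-\gamma(t)|\,\diff t .
\]
By continuity we may assume $z\notin\partial\G$. Relabel so that a nearest boundary point lies in $\gamma(I_0)$ and $|j|\le k/2$.

Let $j_0$ be a large constant. For $|j|>j_0$ we have $|z-\gamma|\ge c|j|/k$ on $I_j$. Also
\[
k\int_{I_j}(\gamma-a_j)\,\diff t=i\int_{I_j}\gamma'\,\diff t+O(k^{-1-\beta}).
\]
Expanding the logarithm gives
\[
\delta_j=\Re\int_{I_j}\frac{i\gamma'(t)}{z-\gamma(t)}\,\diff t+O\big(j^{-2}+k^{-\beta}|j|^{-1}\big).
\]
The errors have bounded sum. The main terms add up to the increment of $\arg(\gamma-z)$ along $\partial\G$ with a short arc removed. This is bounded, since the winding number is $0$ or $1$ and the short arc is a graph.

For $|j|\le j_0$, the mean of $\log|z-\gamma|$ over $I_j$ is $\log\max(|z-\gamma(t_j)|,1/k)+O(1)$. So $\delta_j\le C$ always, and $\delta_j\ge-C$ if $|z-a_j|\ge c/k$.
\end{proof}

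\begin{prop}\label{prop:F0}
There are a constant $c_1\in(0,1)$ and a polynomial $F_0$ of degree at most $N$ with $\|F_0\|^2\le CL^2$ and
\[
|F_0|\ge c\exp\big(\tfrac12L^2|z|^2-L^2v+H\big)\quad\text{on }\G'=\{\dist(z,\G)\le c_1L^{-2}\}.
\]
\end{prop}

\begin{proof}
Put $\psi=L^2(\psi_{R_0-1}-v)$. This function is subharmonic, and it equals $L^2(\frac12|z|^2-v)$ on $\Omega$. Let $\chi$ be a cutoff supported in $\G_1$ and equal to $1$ near $\overline\G$. Choose $C_0$ with $|H|\le C_0L$ on $\G_1$. Then choose $A_0$ with $A_0g_\infty\ge2C_0+1$ on the support of $\bar\partial\chi$.

Take $A\in[A_0,A_0+1]$ so that $L^2\sigma-AL\omega_\infty$ has integer mass $k$. Lemma~\ref{lem:atom} applies to this measure divided by $k$, uniformly in $L$. Now $\psi-L^2U^\sigma+H$ is harmonic in the simply connected domain $\G_1$, and $U^{\omega_\infty}-g_\infty$ is constant. Multiplying $q$ by a suitable exponential, we obtain a holomorphic function $\Phi$ on $\G_1$ with
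\[
\log|\Phi|\le\psi+H-ALg_\infty+C\ \text{ on }\G_1,\qquad
\log|\Phi|\ge\psi+H-C\ \text{ on }\G' .
\]
By \eqref{eq:H}, $\|\chi\Phi\|^2\le CL^2$.

H\"ormander's estimate for subharmonic weights \cite[Theorem 4.4.2]{Ho} gives a solution of $\bar\partial E=\Phi\,\bar\partial\chi$ with
\[
\int\frac{|E|^2\e^{-2\psi}}{(1+|z|^2)^2}\,\dA\le\int|\Phi\,\bar\partial\chi|^2\e^{-2\psi}\,\dA\le C\e^{-2(C_0+1)L}.
\]
So $F_0=\chi\Phi-E$ is a polynomial of degree less than $L^2(R_0-1)^2+1\le N$. Since $(1+|z|^2)^2\e^{2\psi-L^2|z|^2}\le C$, we have $\|E\|=o(1)$. Finally, $E$ is holomorphic near $\overline\G$, and $\psi$ is $CL^2$-Lipschitz. The sub-mean value inequality on disks of radius $L^{-2}$ gives
\[
|E|\le CL^2\e^{-(C_0+1)L}\e^\psi\le\tfrac12|\Phi|\quad\text{on }\G' .\qedhere
\]
\end{proof}

\subsection{The lower bound}
We need a small-ball estimate, which is a special case of a bound of Talagrand \cite{Ta}.

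\begin{lem}\label{lem:small}
Let $(X_t)_{0\le t\le a}$, $a\ge1$, be a continuous centered complex Gaussian process with $X_0=0$ and $\EE|X_s-X_t|^2\le|s-t|^2$. Then $\PP(\sup|X_t|<1)\ge\e^{-Ca}$, with $C$ absolute.
\end{lem}

\begin{proof}
We may assume $a=2^K$. For each integer $j\le K$, require the real and imaginary parts of the increments over all dyadic intervals of length $2^j$ to be at most $2^{-|j|/2}/12$ in modulus. Together these conditions imply $\sup|X_t|<1$. Each has probability at least $p_j=\PP(|\xi|\le2^{-j-|j|/2}/12)$, where $\xi$ is a standard real Gaussian. \v Sid\'ak's inequality \cite{Si} states that, for jointly Gaussian centered real variables, the probability of an intersection of such symmetric slabs is at least the product of their probabilities. The lemma follows because $\sum_{j\in\mathbb Z}2^{-j}\log(1/p_j)<\infty$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:second}]
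Let $\mathcal C$ be the set of polynomials of degree at most $N$ with $|P|<|F_0|$ on $\partial\G$. By the maximum principle, members of $F_0+\mathcal C$ have no zeros in $\G$. Since $\mathcal C$ is symmetric, translating the Gaussian density gives
\begin{equation}\label{eq:shift}
\PP(P_L\in F_0+\mathcal C)\ge\e^{-\|F_0\|^2}\PP(P_L\in\mathcal C)\ge\e^{-CL^2}\PP(P_L\in\mathcal C).
\end{equation}

\smallskip\noindent{\sc Step 1.} \emph{Reduction to a determinant.} Put $\Gamma=\{\dist(z,\partial\G)<c_1L^{-2}\}$ and
\[
\mathcal Q(P)=L^4\int_\Gamma|P/F_0|^2\,\dA,\qquad
W=\tfrac1\pi L^2\e^{-L^2|z|^2}+L^4|F_0|^{-2}1_\Gamma .
\]
Let $\calZ_W$ be the Gram determinant of $1,\dots,z^N$ in $L^2(W\dA)$. Let $\widetilde\PP$ be the Gaussian law with density $\pi^{-n}\calZ_W\e^{-\|P\|^2-\mathcal Q(P)}$ in the coefficients. Then
\[
\PP(P_L\in\mathcal C)\ge\frac{\calZ}{\calZ_W}\widetilde\PP(\mathcal C),\qquad\widetilde\EE\mathcal Q\le n .
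\]
For $Y=P/F_0$, Cauchy's estimates on disks of radius $c_1L^{-2}$ give
\[
\max_{\partial\G}|Y|^2\le C\mathcal Q(P),\qquad\int_{\partial\G}|Y'|^2\,|\diff z|\le CL^2\mathcal Q(P).
\]
Fix $z_1\in\partial\G$. Consider the path in $L^2(\widetilde\PP)$ that runs linearly from $0$ to $Y(z_1)$ and then follows $Y(z)$ around $\partial\G$. By the last two displays and the Cauchy--Schwarz inequality, its length is at most $CL^2$. Lemma~\ref{lem:small} gives $\widetilde\PP(\mathcal C)\ge\e^{-CL^2}$.

\smallskip\noindent{\sc Step 2.} \emph{The determinant.} Let $\chi_2$ be a cutoff equal to $1$ near $\partial\G$ and compactly supported in $\{v>0\}$. Then $u_0=v-L^{-2}\chi_2H$ is nonnegative for large $L$. By Proposition~\ref{prop:F0},
\[
W\le Cr^{-2}\exp(2L^2u_0-L^2|z|^2)\quad\text{on }\C .
\]
In Andr\'eief's identity
\[
\calZ_W=\frac1{n!}\int_{\C^n}|\Delta|^2\prod_{j=1}^nW(z_j)\,\dA^n,
\]
apply Lemma~\ref{lem:onsager} with $u=u_0-\frac12L^{-2}\ell$ and $r_j=r(z_j)/2$. Using \eqref{eq:means}, we get
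\[
\calZ_W\le\frac{\e^{L^4(a_R+J(u))}}{n!}\Big(CL\int r^{-2}\e^{L^2(2\psi_R-|z|^2)}\,\dA\Big)^n .
\]
The expression in parentheses is at most $CL^3$. With \eqref{eq:Z} and $\log n!=2n\log L+O(L^2)$, this gives $\log(\calZ_W/\calZ)\le L^4J(u)+CL^2$. Finally, \eqref{eq:expand}, \eqref{eq:scale} and \eqref{eq:H} show that
\begin{align*}
L^4J(u)&=\calE L^4-L^2\int(2H+\ell)\,\diff\sigma+\tfrac1{2\pi}\dir\big(\chi_2H+\tfrac12\ell\big)\\
&=\calE L^4-\kappa L^2\log L+O(L^2).
\end{align*}
Combining this with Step 1 and \eqref{eq:shift} proves the lower bound for $P_L$. Lemma~\ref{lem:compare} transfers it to $F_L$.
\end{proof}

\section{The inverse problem and examples}\label{s:examples}

\subsection{Holes with a prescribed forbidden region}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Suppose that the conditions hold, and put $\sigma_0=\sum\rho_\lambda\omega_\lambda$. The function in the theorem extends continuously to $v_0=U^{m_{\Omega_0}}-U^{\sigma_0}$. Since $v_0\ge0$, we have $w_0>0$ on $\G$, and so $\G\subset\Omega_0$. Thus $\mu_{v_0}=\sigma_0+m_{\Omega_0^c}$ does not charge $\G$. As $H_\G=H^1_0(\G)$, it follows that $v_0\in\calK_\G$. Also $v_0$ vanishes on $\Lambda\cup\Omega_0^c$, which carries $\mu_{w_0}$. So $(v_0,w_0)$ is the extremal pair. The forbidden region $\{w_0>0\}$ differs from $\Omega_0$ by a null set, because $\Delta w_0=2$ on $\Omega_0\setminus\Lambda$.

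Conversely, suppose that $m_\Omega=m_{\Omega_0}$. Then $U^\nu=U^{\nu_0}$ near infinity. Let $O$ be the union of $\{v>0\}$ and the exterior of $\G$. By Proposition~\ref{prop:structure}(d), each component of $\{v>0\}$ meets $\G^c$, and, being open, it meets the exterior. So $O\setminus\Lambda$ is connected. The function $U^\nu-U^{\nu_0}$ is harmonic there, and hence zero. Since $O$ contains almost all of $\G$, we get $\nu=\nu_0$ on $\G$. The total masses agree and $\nu$ is carried by $\G$, so $\nu=\nu_0$ and $\Lambda\subset\G$. By \eqref{eq:green}, the function in the theorem is $v$, which has the required properties.
\end{proof}

To recover the case of a disk, take $\nu_0=\rho\delta_0$. Let $\varphi:\G\to\D$ be conformal, with $\varphi(0)=0$ and $\varphi'(0)=1/r$. By \eqref{eq:Wa}, the condition at the node is $\rho=\e r^2$. Nonnegativity then reads
\[
|\varphi(z)|\ge\frac{|z|}r\exp\Big(-\frac{|z|^2}{2\e r^2}\Big),\qquad z\in\G .
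\]
(Each form of the condition forces $\G\subset\D(0,\sqrt\e\,r)$.) This is the definition of a disk-like domain in \cite{NW}. For $\G=\D$ we have $v=\frac12|z|^2$ in $\D$, so $\kappa=\e$.

\subsection{Right-angled corners}

\begin{proof}[Proof of Theorem~\ref{thm:nodes}\,{\rm(c)}]
Fix $s_0>0$, and let $\Omega$ be the ellipse with foci $\pm1$ and semiaxes $a=\cosh s_0$, $b=\sinh s_0$. Put
\[
\diff\nu=\frac{2ab}\pi\sqrt{1-x^2}\,\diff x\ \text{ on }[-1,1],\qquad w=U^{m_\Omega}-U^\nu .
\]
It is classical \cite{Sh} that $w=0$ outside $\Omega$. In $\Omega\setminus[-1,1]$ we have $2\partial w=\bar z-S(z)$, where $S(z)=(a^2+b^2)z-2ab\sqrt{z^2-1}$ is the Schwarz function. For $z=x+iy=\cosh(s+it)$ with $0<s<s_0$, this gives
\[
w_y=-2a\sin t\,\sinh(s_0-s).
\]
So $w$ decreases strictly with $|y|$ inside $\Omega$, and in particular $w>0$ there.

Define $\G=\{w>y^2\}$. By the implicit function theorem, $\G=\{|x|<a,\ |y|<p(x)\}$ with $p$ positive and analytic. Near $z=a$ we can write $w=d^2$ on $\Omega$, where $d$ is real-analytic across $\partial\Omega$ and $d=a-x+O(|z-a|^2)$. There $\G=\{d>|y|\}$. So the two boundary arcs are analytic up to $z=a$ and meet at a right angle. The same holds at $z=-a$.

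The function $v=\min(w,y^2)$ is bounded and belongs to $\calS$. It satisfies $\Delta v=2$ in $\G$, equals $w$ outside $\G$, and vanishes on $[-1,1]\cup\Omega^c$. Hence $(v,w)$ is the extremal pair of $\G$.
\end{proof}

\subsection{Further examples}

\begin{example}[A node of rank one]\label{ex:rank}
Let $\varphi(z)=z\exp(-\frac{z^2}{2\e}+\epsilon z^4)$ with $0<\epsilon<1/(6\e^2)$. For $0<|z|\le\sqrt\e$,
\[
W_{\sqrt\e}+\e\log|\varphi|=y^2+\e\epsilon\Re z^4>0 .
\]
In particular $|\varphi|>1$ on $|z|=\sqrt\e$. Since $\varphi$ has a single simple zero, $\G=\{|z|<\sqrt\e:|\varphi|<1\}$ is an analytic Jordan domain with Riemann map $\varphi$. By Theorem~\ref{thm:inverse}, $\nu=\e\delta_0$ and $v=y^2+\e\epsilon\Re z^4$ in $\G$. Thus $\calE=\e^2/4$ and $\kappa=\e/2$.
\end{example}

\begin{example}[All shapes occur]\label{ex:packing}
By Vitali's covering theorem, any bounded open set $O$ is, up to a null set, a disjoint union of disks $\D(z_j,r_j)$. Let $\G$ be the union of the disks $\G_j=\D(z_j,r_j/\sqrt\e)$. The space $H_\G$ is the orthogonal sum of the spaces $H_{\G_j}$, and the extremal pair of $\G_j$ vanishes outside $\D(z_j,r_j)$. So the sum of these pairs is the extremal pair of $\G$, and $\Omega=O$ up to a null set.
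\end{example}

\begin{example}[Not all shapes come from Jordan domains]\label{ex:three}
Let $\nu_0$ consist of unit masses at the three roots of $z^3=\epsilon^3$, where $\epsilon>0$. It has a quadrature domain \cite{Sa}. Suppose that this is the forbidden region of a Jordan domain $\G$. Then $\nu=\nu_0$ by Theorem~\ref{thm:inverse}.

At a node $\lambda$, formula \eqref{eq:jensen} with $r=1$ gives $\int\log|z-\lambda|\,\diff\omega_\lambda\ge-\frac12$. The left side is the logarithm of the conformal radius, so $\D(\lambda,\frac18)\subset\G$ by Koebe's theorem. In that disk, the harmonic function $v-\frac12|z-\lambda|^2$ is at least $-1$ and vanishes at the center. By Harnack's inequality, the holomorphic function $S=\bar z-2\partial v$ satisfies $|S''|\le C$ on $\D(\lambda,\frac1{16})$, with $C$ absolute. But $S(z)=\bar z=z^2/\epsilon$ at the three nodes, so its second divided difference there is $1/\epsilon$. This is impossible for small $\epsilon$.
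\end{example}

\begin{example}[No rate in the general lower bound]\label{ex:slow}
Let $\G=K\times[0,1]$, where $K\subset[0,1]$ is compact and nowhere dense. Absolute continuity on horizontal lines shows that $H_\G=\{0\}$, so $\calE=0$. Let $\epsilon(L)>0$ tend to zero, and fix disjoint intervals $I_j\subset[0,1]$. By Theorem~\ref{thm:main} for the rectangles $I_j\times[0,1]$, there are $L_j\to\infty$ with
\[
\PP\big(\calH_{L_j}(I_j\times[0,1])\big)\le\tfrac12\e^{-\epsilon(L_j)L_j^4}.
\]
Choose $K$ so that, for each $j$, the expected number $\pi^{-1}L_j^2|I_j\setminus K|$ of zeros in $(I_j\setminus K)\times[0,1]$ obeys the same bound. Then $\log\PP(\calH_{L_j}(\G))\le-\epsilon(L_j)L_j^4$ for all $j$.
\end{example}

\end{document}
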